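\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Weak order two for the stochastic Burgers equation]{A short proof of weak order two for Galerkin approximations of the stochastic Burgers equation with additive trace-class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\'ehier, Cox and Millet proved that spectral Galerkin approximations of the stochastic Burgers equation with additive trace-class noise converge weakly with every order below $2$. We give a short proof of their theorem which uses neither Kolmogorov equations nor Malliavin calculus. It reaches the order $2$ itself, under a weaker moment condition. The main step is to show that, up to a remainder of strong order $2$, the Galerkin error is the high-frequency part of the stochastic convolution.
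\end{abstract}

\maketitle

\section{Introduction}

For many stochastic partial differential equations, the law of a numerical approximation converges twice as fast as its trajectories. This is usually proved by estimating derivatives of the solution to a Kolmogorov equation, which is laborious when the drift is not globally Lipschitz continuous. The purpose of this article is to show that a direct and elementary argument is available for the spectral discretization of the Burgers equation.

Let $A$ be the Dirichlet Laplacian on $(0,1)$, let $B(x)=\nabla(x^2)$, where $\nabla$ is the spatial derivative, and let $W^Q$ be a Wiener process in $L^2(0,1)$ with trace-class covariance $Q$. The operators $A$ and $Q$ are not assumed to commute. We compare the solution of
\begin{equation}\label{eq:SPDE}
dX(t)=\bigl[AX(t)+B(X(t))\bigr]\,dt+dW^Q(t),\qquad X(0)=X_0,
\end{equation}
with that of
\begin{equation}\label{eq:Galerkin}
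dX_N(t)=\bigl[AX_N(t)+P_NB(X_N(t))\bigr]\,dt+P_N\,dW^Q(t),\qquad X_N(0)=P_NX_0,
\end{equation}
where $P_N$ keeps the first $N$ Fourier sine modes.

Hutzenthaler and Jentzen~\cite{HJ} obtained strong convergence with every order below $1$ for regular initial values. The weak error was estimated by Br\'ehier, Cox and Millet~\cite[Theorem~5.1]{BCM}. They assume that $\|X_0\|_{L^2}^2$ has an exponential moment, that $\|(-A)^{\frac14+\delta_0}X_0\|_{L^2}$ has a moment of order $p>32$ for some $\delta_0>0$, and that $\varphi\in C^2(L^2,\R)$ has bounded first and second derivatives. Their conclusion is that
\begin{equation}\label{eq:BCM}
\bigl|\E[\varphi(X(T))]-\E[\varphi(X_N(T))]\bigr|\le C_\alpha N^{-2\alpha},\qquad 0<\alpha<\min(1,\tfrac34+\delta_0).
\end{equation}
We prove that~\eqref{eq:BCM} holds with $\alpha=1$, for every $\delta_0>0$ and as soon as $p\ge8$. The precise result is Theorem~\ref{thm:weak}. Remark~\ref{rem:BCM} checks that it contains the theorem of~\cite{BCM}, including the dependence of the constant on $X_0$.

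The proof rests on two facts about the Gaussian random variable
\begin{equation}\label{eq:zeta}
\zeta_N=\int_0^Te^{(T-s)A}(I-P_N)\,dW^Q(s),
\end{equation}
whose size is $O(N^{-1})$. First,
\[
X(T)=X_N(T)+\zeta_N+O(N^{-2})\quad\text{in }L^1(\Omega,L^2).
\]
This follows from one energy estimate and from the fact that the product of two modes below $N/2$ contains no mode above $N$. Second, $\zeta_N$ is produced by the noise in a final time interval of length about $N^{-2}$, during which $X_N$ departs from the heat flow only by $O(N^{-1})$. Hence $\E[\langle D\varphi(X_N(T)),\zeta_N\rangle]=O(N^{-2})$. A Taylor expansion of $\varphi$ at $X_N(T)$ then gives the result.

Let us compare this with earlier work. The proof in~\cite{BCM} develops the Kolmogorov approach of~\cite{Deb,BD}. It requires smoothing estimates for the first and second variations of the flow, and it draws on product inequalities in fractional Sobolev spaces, the $L^p$ theory of the Laplacian, heat kernel bounds, the factorization method and the strong convergence theorem of~\cite{HJ}. None of these is used below. Accordingly, we do not recover the regularity results of~\cite{BCM} for the Kolmogorov equation, which have their own interest. Perturbations of $Q$ have since been studied in~\cite{CU}, and the Kolmogorov approach has been applied to rougher noise in~\cite{ZZC}. Li, Xie and Zhou~\cite{LXZ} treat finite elements, with $Q$ diagonal in the eigenbasis of $A$ and with powers of $L^q$ norms as test functions. They combine a duality argument (cf.~\cite{AKL}) with error bounds in negative norms and discrete stochastic maximal regularity. This yields every order below $2$ at the terminal time, and the order $2$ for space-time norms.

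Several ideas used here come from elsewhere. The closest precedent for the overall strategy is due to Br\'ehier, Hairer and Stuart~\cite{BHS}, who expand the weak error in the high-frequency part of the stochastic convolution. They consider globally Lipschitz drifts and functionals of the whole trajectory, and they differentiate the It\^o map twice. Their first-order term vanishes by independence if $A$ and $Q$ commute, and leads to a commutator otherwise. The superconvergence of $X_N$ to $P_NX$ is classical for deterministic equations, where it underlies the postprocessed Galerkin method~\cite{GNT}. Treating the Gaussian part separately in order to gain strong order is also well known, see~\cite{JK,AGK}. Conditioning at the start of a short time interval is a standard device, familiar for instance from stochastic sewing~\cite{Le}. Finally, the exponential moment bound and its use in an energy estimate follow~\cite[Lemmas~3.1 and~4.2]{BCM}; see also~\cite{DD}. We prove all the estimates that we need. Apart from textbook facts, only the well-posedness of the equations and It\^o's formula for the squared norm are quoted.

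Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:bounds} states two moment bounds, which are proved in Appendix~\ref{app}. The expansion of the error is established in Section~\ref{sec:expansion}, and the weak error is estimated in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The norm and inner product of $L^2=L^2(0,1)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ is the supremum norm. The space $W^{1,2}_0$ consists of the functions with a square integrable derivative that vanish at $0$ and $1$. We put $\|\nabla x\|=\infty$ for $x\in L^2\setminus W_0^{1,2}$. For a random variable $\xi$ with values in $L^2$ or in $\R$, $\tn{\xi}_q$ is its norm in $L^q(\Omega,L^2)$ or in $L^q(\Omega)$. The derivative $D\varphi(x)$ of a function $\varphi\colon L^2\to\R$ is identified with an element of $L^2$.

The functions $h_k=\sqrt2\sin(k\pi\,\cdot)$, $k\in\N=\{1,2,\dots\}$, form an orthonormal basis of $L^2$, and $Ah_k=-(\pi k)^2h_k$. The operators $e^{tA}$ and $(-A)^\gamma$ are diagonal in this basis, and $\|(-A)^{\frac12}x\|=\|\nabla x\|$ on $D((-A)^{\frac12})=W^{1,2}_0$. Let $P_N$ be the orthogonal projection onto $H_N=\operatorname{span}(h_1,\dots,h_N)$, with $P_0=0$ and $P_\infty=I$. For $M\in\N\cup\{\infty\}$ we set $B_M(x)=P_MB(P_Mx)$.

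\subsection{Elementary inequalities}

For $x\in W^{1,2}_0$, the identity $x(z)^2=\int_0^zx\nabla x-\int_z^1x\nabla x$ gives
\begin{equation}\label{eq:agmon}
\|x\|^2\le\|x\|_\infty^2\le\|x\|\,\|\nabla x\|\le\|\nabla x\|^2.
\end{equation}
Since $re^{-r}\le1$, we have for $t>0$
\begin{equation}\label{eq:series}
\sum_{k\in\N}(\pi k)^2e^{-2(\pi k)^2t}\le\frac1t\int_0^\infty e^{-(\pi r)^2t}\,dr\le t^{-\frac32}.
\end{equation}
If $f$ and $g$ are nonnegative, nonincreasing and integrable on $(0,t)$, then Chebyshev's integral inequality reads
\begin{equation}\label{eq:cheb}
\int_0^tf(t-s)g(s)\,ds\le\frac1t\int_0^tf(s)\,ds\int_0^tg(s)\,ds.
\end{equation}
It is obtained by integrating $(f(t-s)-f(t-r))(g(s)-g(r))\le0$ over $(r,s)\in(0,t)^2$.

\subsection{Setting}

Fix $T\in(0,\infty)$ and a nonnegative self-adjoint trace-class operator $Q$ on $L^2$. Let $W^Q$ be a $Q$-Wiener process with respect to a filtration $(\cF_t)_{t\in[0,T]}$, and let $X_0$ be an $\cF_0$-measurable random variable in $L^2$. Our standing assumption is that, for some $\gamma_0>0$ and $\delta\in(0,\frac14]$,
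\begin{equation}\label{eq:K}
K:=\E\bigl[e^{\gamma_0\|X_0\|^2}\bigr]+\E\bigl[\|(-A)^{\frac14+\delta}X_0\|^8\bigr]<\infty.
\end{equation}
Note that $K\ge1$. The letter $C$ denotes constants that depend only on $T$, $\Tr(Q)$, $\gamma_0$ and $\delta$.

By~\cite[Theorem~1.1 and Remark~3.1]{LR}, equation~\eqref{eq:SPDE}, understood in the dual of $W^{1,2}_0$, has a unique adapted solution $X$ with continuous paths in $L^2$ such that $\E[\sup_t\|X(t)\|^q+\int_0^T\|\nabla X(t)\|^2dt]$ is finite for all $q\in[1,\infty)$. The same holds for the finite-dimensional equation~\eqref{eq:Galerkin}. We write $X_\infty=X$, and the index $M$ always ranges over $\N\cup\{\infty\}$.

As $\|x^2\|^2\le\|x\|^3\|\nabla x\|$, the drift belongs to $L^2(\Omega\times(0,T),(W^{1,2}_0)^*)$. Thus It\^o's formula for the squared norm~\cite[Theorem~4.2.5]{PR} applies. Since $\langle B(x),x\rangle=0$ on $W^{1,2}_0$, it reads
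\begin{equation}\label{eq:energy}
\|X_M(t)\|^2+2\int_0^t\|\nabla X_M(s)\|^2ds=\|P_MX_0\|^2+t\Tr(P_MQP_M)+2\int_0^t\langle X_M(s),dW^Q(s)\rangle.
\end{equation}
Variation of constants in each Fourier mode gives the mild form
\begin{equation}\label{eq:mild}
X_M(t)=P_MO(t)+Y_M(t),
\end{equation}
where
\[
O(t)=e^{tA}X_0+\int_0^te^{(t-s)A}\,dW^Q(s),\qquad Y_M(t)=\int_0^te^{(t-s)A}B_M(X_M(s))\,ds.
\]
For a deterministic operator-valued integrand $\Phi$, the It\^o isometry yields
\begin{equation}\label{eq:ito}
\E\Bigl[\Bigl\|\int_a^b\Phi(s)\,dW^Q(s)\Bigr\|^2\Bigr]\le\Tr(Q)\int_a^b\|\Phi(s)\|_{\mathcal L(L^2)}^2\,ds.
\end{equation}

\subsection{Bounds for the operators \texorpdfstring{$A$, $B$ and $P_N$}{A, B and PN}}

Expansion in the basis $(h_k)$, with the Cauchy--Schwarz inequality for the second bound, shows that
\begin{equation}\label{eq:frac}
\|(-A)^\gamma e^{tA}x\|\le t^{-\gamma}\|x\|\quad(0\le\gamma\le1),\qquad \|x\|_\infty\le C\|(-A)^{\frac14+\delta}x\|,
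\end{equation}
and that $\|(-A)^\gamma x\|$ is nondecreasing in $\gamma$. If $N\in\N$ and $n\ge\lfloor N/2\rfloor$, then $\pi(n+1)\ge N$, so that
\begin{equation}\label{eq:tail}
\|(I-P_n)x\|\le N^{-1}\|\nabla x\|,\qquad\|e^{tA}(I-P_n)x\|\le e^{-N^2t}\|x\|.
\end{equation}
Finally, for $x\in W^{1,2}_0$ and $t>0$,
\begin{equation}\label{eq:B}
\|B_M(x)\|\le2\|\nabla x\|^2,\qquad\|\nabla e^{tA}B_M(x)\|\le3t^{-\frac34}\|x\|\,\|\nabla x\|.
\end{equation}
Indeed, $B(x)=2x\nabla x$, and $P_M$ increases neither $\|x\|$ nor $\|\nabla x\|$. The first bound therefore follows from~\eqref{eq:agmon}. The second follows from~\eqref{eq:series} and $|\langle B_M(x),h_k\rangle|\le2\sqrt2\|x\|\,\|\nabla x\|$.

\section{Moment bounds and spatial regularity}\label{sec:bounds}

We need two a priori bounds. They hold for the exact solution and for its approximations alike, and their proofs are given in Appendix~\ref{app}. Define $\Lambda_M\ge1$ by
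\[
\Lambda_M^2=1+\sup_{t\in[0,T]}\Bigl(\|X_M(t)\|^2+\int_0^t\|\nabla X_M(s)\|^2\,ds\Bigr).
\]

\begin{lemma}\label{lem:exp}
There is $\beta>0$, depending only on $\gamma_0$ and $\Tr(Q)$, such that $\E[e^{\beta\Lambda_M^2}]\le CK$ for all $M\in\N\cup\{\infty\}$.
\end{lemma}

\begin{lemma}\label{lem:reg}
For all $M\in\N\cup\{\infty\}$ and $t\in(0,T]$,
\[
\tn{\nabla X_M(t)}_6\le CK^{\frac16}t^{\delta-\frac14},\qquad\tn{(-A)^{\frac14+\delta}X_M(t)}_6\le CK^{\frac16}.
\]
\end{lemma}

\section{A strong expansion of the Galerkin error}\label{sec:expansion}

This section identifies the random variable $\zeta_N$ of~\eqref{eq:zeta} as the only part of the error which may be larger than $N^{-2}$.

\begin{theo}\label{thm:expansion}
Assume~\eqref{eq:K}. For all $N\in\N$,
\[
\E\bigl[\|X(T)-X_N(T)-\zeta_N\|\bigr]\le CKN^{-2}.
\]
\end{theo}

The proof is a consistency and stability argument. By~\eqref{eq:mild},
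\begin{equation}\label{eq:split}
X-X_N=(I-P_N)O+w+\theta,
\end{equation}
where
\begin{align*}
w(t)&=\int_0^te^{(t-s)A}\bigl[B(X(s))-B_N(X(s))\bigr]\,ds,\\
\theta(t)&=\int_0^te^{(t-s)A}\bigl[B_N(X(s))-B_N(X_N(s))\bigr]\,ds.
\end{align*}
The following deterministic lemma shows that $w$ is of order $N^{-2}$. An energy estimate will then bound $\theta$ in terms of $w$.

\begin{lemma}\label{lem:consistency}
Let $\kappa_N(t)=e^{-N^2t}+N^{-2}t^{-\frac34}$. For all $N\in\N$, $t>0$ and $x\in W^{1,2}_0$,
\[
\bigl\|e^{tA}\bigl(B(x)-B_N(x)\bigr)\bigr\|\le4\kappa_N(t)\|\nabla x\|^2.
\]
\end{lemma}

\begin{proof}
Put $R=B(x)-B_N(x)$ and $n=\lfloor N/2\rfloor$. The modes above $n$ are damped by the semigroup: by~\eqref{eq:tail} and~\eqref{eq:B},
\[
\|e^{tA}(I-P_n)R\|\le4e^{-N^2t}\|\nabla x\|^2.
\]
Now let $1\le k\le n$ and $u=x+P_Nx$. Since $x^2-(P_Nx)^2=u\,(x-P_Nx)$, integration by parts gives
\[
\langle R,h_k\rangle=-\langle(I-P_N)x,\,u\nabla h_k\rangle.
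\]
For $1\le j\le n$, the function
\[
h_j\nabla h_k=\pi k\bigl[\sin((j+k)\pi\,\cdot)+\sin((j-k)\pi\,\cdot)\bigr]
\]
lies in $H_N$, so it is orthogonal to $(I-P_N)x$. We may therefore replace $u$ by $(I-P_n)u$, and~\eqref{eq:tail} yields
\[
|\langle R,h_k\rangle|\le\|\nabla h_k\|_\infty\|(I-P_N)x\|\,\|(I-P_n)u\|\le2\sqrt2\,\pi k\,N^{-2}\|\nabla x\|^2.
\]
By~\eqref{eq:series}, it follows that $\|e^{tA}P_nR\|\le2\sqrt2\,N^{-2}t^{-\frac34}\|\nabla x\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
\textbf{Estimate of $w$.}
The kernel $\kappa_N$ is decreasing and $\int_0^T\kappa_N(t)\,dt\le CN^{-2}$. Minkowski's inequality, Lemmas~\ref{lem:consistency} and~\ref{lem:reg}, and then~\eqref{eq:cheb} give, for $t\in(0,T]$,
\begin{equation}\label{eq:w}
\tn{w(t)}_3\le CK^{\frac13}\int_0^t\kappa_N(t-s)\,s^{2\delta-\frac12}\,ds\le CK^{\frac13}N^{-2}t^{2\delta-\frac12}.
\end{equation}

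\textbf{Estimate of $\theta$.}
The paths of $\theta$ belong to $C^1([0,T],H_N)$. Applying $P_N$ to~\eqref{eq:split} shows that $P_NX-X_N=\theta+P_Nw$. Hence, with $v=P_NX+X_N$,
\[
\frac{d\theta}{dt}=A\theta+P_N\nabla\bigl(v\,(\theta+P_Nw)\bigr),\qquad\theta(0)=0.
\]
We take the inner product with $2\theta$, integrate by parts, and use~\eqref{eq:agmon} and Young's inequality:
\begin{align*}
\frac{d}{dt}\|\theta\|^2+2\|\nabla\theta\|^2
&=\langle\nabla v,\theta^2\rangle-2\langle vP_Nw,\nabla\theta\rangle\\
&\le\|\nabla v\|\,\|\theta\|^{\frac32}\|\nabla\theta\|^{\frac12}+2\|v\|_\infty\|w\|\,\|\nabla\theta\|\\
&\le\|\nabla v\|^{\frac43}\|\theta\|^2+\|v\|_\infty^2\|w\|^2+2\|\nabla\theta\|^2.
\end{align*}
By Gr\"onwall's lemma,
\begin{equation}\label{eq:gronwall}
\|\theta(T)\|^2\le\Gamma\int_0^T\|v(t)\|_\infty^2\|w(t)\|^2\,dt,\qquad\Gamma=\exp\Bigl(\int_0^T\|\nabla v(t)\|^{\frac43}\,dt\Bigr).
\end{equation}
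Let $\beta$ be as in Lemma~\ref{lem:exp}. Because $\frac43<2$, we have $\|\nabla v\|^{\frac43}\le C+\frac\beta2(\|\nabla X\|^2+\|\nabla X_N\|^2)$, and therefore
\[
\E[\Gamma]\le C\,\E\bigl[e^{\frac\beta2\Lambda_\infty^2}e^{\frac\beta2\Lambda_N^2}\bigr]\le CK.
\]
Moreover, $\E[\|v(t)\|_\infty^6]\le CK$ by~\eqref{eq:frac} and Lemma~\ref{lem:reg}. With~\eqref{eq:w} and H\"older's inequality, this gives
\[
\E\bigl[\|v(t)\|_\infty^2\|w(t)\|^2\bigr]\le\bigl(\E[\|v(t)\|_\infty^6]\bigr)^{\frac13}\,\tn{w(t)}_3^2\le CKN^{-4}t^{4\delta-1}.
\]
The right-hand side is integrable on $(0,T)$ since $\delta>0$. Taking square roots in~\eqref{eq:gronwall} and using the Cauchy--Schwarz inequality, we obtain $\E[\|\theta(T)\|]\le CKN^{-2}$.

\textbf{Conclusion.}
By~\eqref{eq:split},
\[
X(T)-X_N(T)-\zeta_N=e^{TA}(I-P_N)X_0+w(T)+\theta(T).
\]
By~\eqref{eq:tail}, the first term has expected norm at most $e^{-N^2T}\E[\|X_0\|]\le CKN^{-2}$. The other two terms have just been estimated.
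\end{proof}

\section{Weak error estimates}\label{sec:weak}

We can now state the main result.

\begin{theo}\label{thm:weak}
Assume~\eqref{eq:K}. Let $\varphi\colon L^2\to\R$ be Fr\'echet differentiable, and suppose that for some $L<\infty$,
\[
\|D\varphi(x)\|\le L,\qquad\|D\varphi(x)-D\varphi(y)\|\le L\|x-y\|,\qquad x,y\in L^2.
\]
There is a constant $C$, depending only on $T$, $\Tr(Q)$, $\gamma_0$ and $\delta$, such that for all $N\in\N$,
\[
\bigl|\E[\varphi(X(T))]-\E[\varphi(X_N(T))]\bigr|\le CLN^{-2}\Bigl(\E\bigl[e^{\gamma_0\|X_0\|^2}\bigr]+\E\bigl[\|(-A)^{\frac14+\delta}X_0\|^8\bigr]\Bigr).
\]
\end{theo}

\begin{rem}\label{rem:BCM}
Suppose that the hypotheses of~\cite[Theorem~5.1]{BCM}, recalled in the introduction, hold with parameters $\gamma_0,\delta_0>0$ and $p>32$. A function of class $C^2$ with bounded first and second derivatives is admissible in Theorem~\ref{thm:weak}. Take $\delta=\min(\delta_0,\frac14)$. Since $r^8\le1+r^p$ for $r\ge0$, we have for every $\alpha\le1$
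\[
KN^{-2}\le N^{-2\alpha}\Bigl(1+\E\bigl[e^{\gamma_0\|X_0\|^2}\bigr]\Bigr)^2\Bigl(1+\E\bigl[\|(-A)^{\frac14+\delta_0}X_0\|^p\bigr]\Bigr).
\]
Up to a constant independent of $N$ and $X_0$, the right-hand side is the bound stated in~\cite{BCM} for $\alpha<\min(1,\frac34+\delta_0)$. That theorem thus follows in full.
\end{rem}

One more lemma is needed. It replaces the independence of $X_N(T)$ and $\zeta_N$, which holds when $A$ and $Q$ commute but fails in general.

\begin{lemma}\label{lem:decor}
Under the assumptions of Theorem~\ref{thm:weak}, for all $N\in\N$,
\[
\bigl|\E\bigl[\langle D\varphi(X_N(T)),\zeta_N\rangle\bigr]\bigr|\le CLK^{\frac13}N^{-2}.
\]
\end{lemma}

\begin{proof}
Let $t_j=T-jTN^{-2}$ for $0\le j\le N^2$. For $1\le j\le N^2$, set
\[
\eta_j=\int_{t_j}^{t_{j-1}}e^{(T-s)A}(I-P_N)\,dW^Q(s),\qquad\xi_j=e^{(T-t_j)A}X_N(t_j).
\]
Then $\zeta_N=\sum_j\eta_j$, and $\tn{\eta_j}_2\le CN^{-1}e^{-(j-1)T}$ by~\eqref{eq:ito} and~\eqref{eq:tail}. The mild form gives
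\[
X_N(T)-\xi_j=\int_{t_j}^Te^{(T-s)A}B_N(X_N(s))\,ds+\int_{t_j}^Te^{(T-s)A}P_N\,dW^Q(s).
\]
By~\eqref{eq:B} and Lemma~\ref{lem:reg}, we have $\tn{B_N(X_N(s))}_2\le CK^{\frac13}s^{-\frac12}$. Using $\int_{t_j}^Ts^{-\frac12}ds\le2\sqrt{T-t_j}$ and~\eqref{eq:ito}, we get
\[
\tn{X_N(T)-\xi_j}_2\le CK^{\frac13}\sqrt{T-t_j}\le CK^{\frac13}N^{-1}\sqrt j.
\]
Now $\xi_j$ is $\cF_{t_j}$-measurable, whereas $\eta_j$ is centered and independent of $\cF_{t_j}$. Thus $\E[\langle D\varphi(\xi_j),\eta_j\rangle]=0$, and the Cauchy--Schwarz inequality yields
\begin{align*}
\bigl|\E\bigl[\langle D\varphi(X_N(T)),\zeta_N\rangle\bigr]\bigr|
&\le\sum_{j=1}^{N^2}\bigl|\E\bigl[\langle D\varphi(X_N(T))-D\varphi(\xi_j),\eta_j\rangle\bigr]\bigr|\\
&\le CLK^{\frac13}N^{-2}\sum_{j\ge1}\sqrt j\,e^{-(j-1)T}.
\end{align*}
The last series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $\E[\varphi(X(T))]-\E[\varphi(X_N(T))]=\epsilon_N^1+\epsilon_N^2+\epsilon_N^3$, where
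\begin{align*}
\epsilon_N^1&=\E\bigl[\varphi(X(T))-\varphi(X_N(T)+\zeta_N)\bigr],\\
\epsilon_N^2&=\E\bigl[\varphi(X_N(T)+\zeta_N)-\varphi(X_N(T))-\langle D\varphi(X_N(T)),\zeta_N\rangle\bigr],\\
\epsilon_N^3&=\E\bigl[\langle D\varphi(X_N(T)),\zeta_N\rangle\bigr].
\end{align*}
Since $\varphi$ is $L$-Lipschitz, Theorem~\ref{thm:expansion} gives $|\epsilon_N^1|\le CLKN^{-2}$. By Taylor's formula, \eqref{eq:ito} and~\eqref{eq:tail},
\[
|\epsilon_N^2|\le\frac L2\,\E[\|\zeta_N\|^2]\le\frac L2\Tr(Q)\int_0^Te^{-2N^2s}\,ds\le CLN^{-2}.
\]
Lemma~\ref{lem:decor} gives $|\epsilon_N^3|\le CLK^{\frac13}N^{-2}$. As $K\ge1$, the theorem follows.
\end{proof}

\begin{rem}
The exponent $2$ in Theorem~\ref{thm:weak} cannot be increased. Take $X_0=0$ and $Qh_k=k^{-1-\varepsilon}h_k$ with $\varepsilon\in(0,1)$, and let $c$ denote positive constants independent of $N$. Then
\[
\E[\|\zeta_N\|^2]=\sum_{k>N}k^{-1-\varepsilon}\,\frac{1-e^{-2(\pi k)^2T}}{2(\pi k)^2}\ge cN^{-2-\varepsilon}.
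\]
By the equivalence of Gaussian moments and Theorem~\ref{thm:expansion}, $\E[\|(I-P_N)X(T)\|]\ge cN^{-1-\varepsilon/2}$ for large $N$. The function $\varphi_N(x)=(1+\|(I-P_N)x\|^2)^{\frac12}$ is admissible with $L=1$, and $\varphi_N(X_N(T))=1$. By Jensen's inequality, its weak error is at least $cN^{-2-\varepsilon}$ for large $N$. This concerns the bound which is uniform over test functions; we claim no lower bound for a fixed $\varphi$.
\end{rem}

\appendix
\section{Proofs of the a priori bounds}\label{app}

\subsection{Proof of Lemma~\ref{lem:exp}}

Let $b=\min\bigl(\gamma_0,(1+2\Tr(Q))^{-1}\bigr)$ and $m(t)=2\int_0^t\langle X_M(s),dW^Q(s)\rangle$. By~\eqref{eq:agmon}, the quadratic variation of $m$ satisfies
\[
\frac b2\langle m\rangle_t\le2b\Tr(Q)\int_0^t\|X_M(s)\|^2\,ds\le\int_0^t\|\nabla X_M(s)\|^2\,ds.
\]
The energy identity~\eqref{eq:energy} therefore implies
\[
e^{b\Lambda_M^2}\le e^{b(1+T\Tr(Q))}\sup_{t\in[0,T]}S(t),\qquad S(t)=\exp\Bigl(b\|X_0\|^2+b\,m(t)-\frac{b^2}2\langle m\rangle_t\Bigr).
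\]
The process $S$ is a nonnegative continuous local martingale with $\E[S(0)]\le K$, hence a supermartingale. The maximal inequality gives $\PP(\sup_tS(t)\ge r^2)\le Kr^{-2}$ for $r>0$. Consequently
\[
\E\Bigl[\sup_{t\in[0,T]}S(t)^{\frac12}\Bigr]\le1+\int_1^\infty Kr^{-2}\,dr\le2K,
\]
and the lemma holds with $\beta=b/2$.\qed

\subsection{Proof of Lemma~\ref{lem:reg}}

We estimate the two terms in~\eqref{eq:mild} separately.

\textbf{The linear part.}
Let $Z(t)=O(t)-e^{tA}X_0$. The coefficient $\langle Z(t),h_k\rangle$ is a centered Gaussian random variable with variance at most $\langle Qh_k,h_k\rangle/(2(\pi k)^2)$. By Minkowski's inequality in $L^4(\Omega)$,
\[
\tn{\nabla Z(t)}_8^2\le\sum_{k\in\N}(\pi k)^2\,\tn{\langle Z(t),h_k\rangle}_8^2\le C\Tr(Q).
\]
Together with~\eqref{eq:frac} and~\eqref{eq:K}, this gives
\begin{equation}\label{eq:O}
\tn{\nabla O(t)}_8\le CK^{\frac18}t^{\delta-\frac14},\qquad\tn{(-A)^{\frac14+\delta}O(t)}_8\le CK^{\frac18}.
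\end{equation}
Since $\delta\le\frac14$, it remains only to prove that $\tn{\nabla Y_M(t)}_6\le CK^{\frac16}$ for all $t\in(0,T]$.

\textbf{The nonlinear part.}
We iterate a weakly singular kernel, as in the proof of Henry's Gr\"onwall lemma~\cite[Lemma~7.1.1]{Henry}. For measurable $\psi\colon[0,T]\to[0,\infty]$, put $J\psi(t)=\int_0^t(t-s)^{-\frac34}\psi(s)\,ds$. Set
\[
f(t)=\|\nabla X_M(t)\|,\qquad g(t)=\|\nabla O(t)\|,\qquad y(t)=\|\nabla Y_M(t)\|.
\]
Then $f\le g+y$ by~\eqref{eq:mild}, and $y\le C\Lambda_MJf$ by the second bound in~\eqref{eq:B}. Substituting $f\le g+C\Lambda_MJf$ twice into the latter inequality, we find
\[
y\le C\Lambda_M^3\bigl(Jg+J^2g+J^3f\bigr).
\]
By the Beta integral, the kernel of $J^3$ is a constant multiple of $(t-s)^{-\frac14}$, which is square integrable. Hence $J^3f(t)\le C\|f\|_{L^2(0,T)}\le C\Lambda_M$. Next, $\tn{g(s)}_8\le CK^{\frac18}s^{-\frac14}$ by~\eqref{eq:O}, and the integral $\int_0^t(t-s)^{-\frac34}s^{-\frac14}\,ds$ is finite and independent of $t$. Minkowski's inequality therefore bounds $\tn{Jg(t)}_8$, and then $\tn{J^2g(t)}_8$, by $CK^{\frac18}$. Finally, Lemma~\ref{lem:exp} gives $\E[\Lambda_M^8]\le\E[\Lambda_M^{72}]\le CK$. By H\"older's inequality with $\frac16=\frac1{24}+\frac18$,
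\[
\tn{y(t)}_6\le C\,\tn{\Lambda_M^3}_{24}\bigl(K^{\frac18}+\tn{\Lambda_M}_8\bigr)\le CK^{\frac16},
\]
as required.\qed

\end{document}
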